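\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sY}{\mathscr{Y}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
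\newcommand{\GL}{\mathrm{GL}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Functional equation for primitive $p$-adic Rankin--Selberg $L$-functions of finite slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime. We prove a functional equation for the Rankin--Selberg convolution of any component of the cuspidal eigencurve with the normalized space of all $p$-adic Hecke eigensystems of a given tame level. The $p$-adic $L$-function in question, which we construct, has the correct Euler factors at the bad primes and has no poles along the second factor. The constant in the functional equation is a unit interpolating the local $\varepsilon$-factors. Nothing is assumed about the levels, the characters or the residual representations. As a consequence, the anticyclotomic $p$-adic $L$-function of a non-ordinary form vanishes in the indefinite case, whether or not $p$ splits in the imaginary quadratic field.
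\end{abstract}

\maketitle

\section{Introduction}

In \cite{BL}, B\"uy\"ukboduk and Lei established a functional equation for the three-variable $p$-adic $L$-function of \cite{LZ16,Loe18} attached to a Coleman family and a Hida family with complex multiplication. They require that $p$ split in the CM field, that the Coleman family have trivial tame character, that the two tame levels be coprime, and that the branch character be self-dual. Functional equations have since been proved by Benois and Horte \cite{BH} for two Coleman families, under assumptions on the characters, and by Palacios \cite{Pal} for Bianchi forms. The largest parameter space treated so far is that of Hao and Loeffler \cite{HL}. There the second form moves in a three-dimensional universal deformation space, with no condition at $p$. However, the first family must be ordinary, and both residual representations must satisfy Taylor--Wiles hypotheses. The Euler factors at bad primes are also removed, so that the equation involves meromorphic $\gamma$-factors.

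We remove all of these restrictions. Let $\sC$ be a normalized component of the cuspidal eigencurve, and let $\sY$ be the normalized generic fibre of the big Hecke algebra of some tame level. Under the hypotheses of \cite{HL}, the relevant local factor of this algebra is the universal deformation ring. We construct a function $L_p$ on $\sC\times\sY$ which interpolates the \emph{primitive} critical values, including those at which the second form is supercuspidal at $p$. Its only possible poles are along fibres over a discrete set of points of $\sC$, none of which is a regular classical point of non-critical slope. We prove that
\[
L_p(y,x)=\sG(y,x)\cdot L_p\bigl(y,\ x^\vee\otimes\det\rho_y(1)\bigr),
\]
where $\sG$ is an analytic function of absolute value one, given up to an explicit sign by the $\varepsilon$-factors away from $p$. The exact statement is Theorem~\ref{thm:main}. Primitive $p$-adic $L$-functions for two Hida families are due to Chen and Hsieh \cite{CH}; over $\sY$ our statement appears to be new even when $\sC$ is ordinary. We normalize because, as explained in \cite[\S1.2]{HL}, $\varepsilon$-factors need not agree where two components meet.

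The proof has three ingredients. The first is that the universal eigenform over $\sY$ is nearly overconvergent in the sense of Graham, Pilloni and Rodrigues Jacinto \cite{GPRJ}; see Theorem~\ref{thm:universal}. Loeffler \cite[\S5]{Loe23} conjectured a local statement of this kind, with a finite slope $L$-function in view, and Gu \cite{Gu} gave a conditional construction of such a function. Pan \cite{Pan22} proved the overconvergence of individual eigensystems that are irreducible at $p$ and have a Sen weight zero. We obtain the statement in families by an approximation argument, starting from his theorem on eigenspaces in completed cohomology. The second ingredient is the Rankin--Selberg method, as in \cite{Hid88,CH,HL}, which we apply with two choices of test data at each bad prime. The third is an interpolation of the local factors. It shows that the imprimitive functions so obtained are multiples of a single analytic function.

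In Section~\ref{sec:CM} we return to the setting of \cite{BL}. For any imaginary quadratic field, with $p$ split, inert or ramified, we obtain a three-variable functional equation and the vanishing of the anticyclotomic restriction when the sign is $-1$. We do not treat $p=2$, nor the signed $p$-adic $L$-functions considered in \cite[\S4]{BL}.

\section{Set up}

Fix an odd prime $p$, an isomorphism $\mathbb{C}\cong\overline{\QQ}_p$, and integers $N_f\mid N$ prime to $p$ with $N\ge3$. Let $S$ be the set of primes dividing $N$, and put $M=N^4$. Rigid spaces are taken over a finite extension $F$ of $\Qp$, which we enlarge when convenient. Characters of $\Zp^\times$ are written additively, and $\dd\kappa$ is the derivative of $\kappa$ at $1$. Let $\psi$ be the character of $\mathbb{A}/\QQ$ with $\psi_\infty(t)=e^{2\pi it}$. All local $\varepsilon$- and $\gamma$-factors are taken with respect to $\psi$. A newform $g$ generates a unitary automorphic representation $\pi_g$, with central character $\omega_g$.

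\subsection{Hecke eigensystems}
Let $\TT_n$ be the $\cO_F$-algebra generated by the Hecke operators away from $Np$ acting on $H^1$ of the open modular curve of full level $Np^n$, and let $\TT=\varprojlim\TT_n$. This is a reduced, complete, semi-local Noetherian ring carrying a two-dimensional pseudo-character of $G_\QQ$; see \cite{Eme11} and \cite[\S6.1]{Pan22}. Let $\fX$ be its rigid generic fibre. A point $x\in\fX$ has a weight $\kappa_x$ and a Galois representation $\rho_x$, for which geometric Frobenius at $\ell$ has trace $T_\ell(x)$. The characters $\nu$ of $(\ZZ/N)^\times\times\Zp^\times$ act analytically on $\fX$ by $T_n(x\otimes\nu)=\nu(n)T_n(x)$.

Let $g$ be a cuspidal newform of weight $l\geq1$ such that $\pi_g$ has a non-zero vector of full level $Np^n$ for some $n$. For $j\in\ZZ$, the system $T_n\mapsto n^ja_n(g)$ is a point $(g,j)$ of $\fX$. We call these points \emph{classical}.

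\begin{defn}
Let $\sY$ be the normalization of $\fX$, with any component on which every $\rho_x$ is reducible removed. A point of $\sY$ is classical if its image in $\fX$ is.
\end{defn}

Each connected component of $\sY$ is the generic fibre of a complete normal local domain, and so is finite over an open polydisc. Let $\mathfrak{c}\subset\TT$ be the ideal of elements which vanish at all reducible points and multiply the normalization of $\TT$ into $\TT$. Thus $\mathfrak{c}\,\cO(\sY)\subset\cO(\fX)$. The zero locus $Z\subset\sY$ of $\mathfrak{c}$ lies over the reducible and the non-normal points. It is nowhere dense and stable under twisting.

The Sen polynomials of the $\rho_x$ are the specializations of a monic quadratic polynomial $\mathfrak{S}\in\cO(\sY)[T]$. Indeed, over an affinoid the pseudo-character comes from a representation after a finite cover and a blow-up \cite[Lemma~7.8.11]{BC}. The Sen polynomial of that representation is constant on fibres, so it descends by normality. We choose signs so that the roots at $(g,j)$ are $j$ and $j+l-1$. The roots at $x$ have sum $\dd\kappa_x-1$, and twisting by a character $\sigma$ of $\Zp^\times$ adds $\dd\sigma$ to both. Put $\mathfrak{s}=\mathfrak{S}(0)$.

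\subsection{Critical pairs}
Let $f$ be a cuspidal newform of weight $k\ge2$ and level $N_fp^n$ with $n\geq0$. Let $f^\alpha$ be $f$ itself if $n\geq1$, and a $p$-stabilization of $f$ if $n=0$. Suppose that its $U_p$-eigenvalue $\alpha$ is non-zero. Then $\pi_{f,p}$ is a constituent of the representation induced from $(\mu_\alpha,\mu_\beta)$, where $\mu_\alpha$ is unramified, $\mu_\alpha(p)=\alpha p^{(1-k)/2}$ and $\mu_\alpha\mu_\beta=\omega_{f,p}$. We call $f^\alpha$ \emph{noble} if $v_p(\alpha)<k-1$ and $\mu_\alpha\ne\mu_\beta$.

Let $\sC$ be the normalization of an irreducible component of the cuspidal eigencurve \cite{CM,Buz} which is new of tame level $N_f$. The noble points of weight greater than any given bound are Zariski dense in $\sC$. A point $y\in\sC$ has a weight $\kappa_y$ and a representation $\rho_y$.

\begin{defn}
A pair $(y,x)\in\sC\times\sY$ is \emph{classical} if $y=f^\alpha$ is noble and $x=(g,j)$ is classical. We then put
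\[
\Pi=\widetilde\pi_f\times\pi_g,\qquad s=\tfrac{k-l}{2}-j,
\]
so that $L(s,\Pi)=L(\rho_y^\vee\otimes\rho_x,0)=L(\overline f\otimes g,k-1-j)$. The pair is \emph{critical} if $0\le j\le k-l-1$.
\end{defn}

Twisting $x$ by $\det\rho_y(1)/\det\rho_x$ defines an involution $\iota$ of $\sC\times\fX$ over $\sC$, and hence of $\sC\times\sY$. It replaces $\rho_x$ by $\rho_x^\vee\otimes\det\rho_y(1)$, and $\rho_y^\vee\otimes\rho_x$ by its Tate dual. Here and below, $\det\rho_y(1)$ means $(\det\rho_y)(1)$. On classical pairs, $\iota$ replaces $(\pi_g,j,\Pi,s)$ by $(\widetilde\pi_g\otimes\omega_f,\,k-l-1-j,\,\widetilde\Pi,\,1-s)$. In particular it preserves critical pairs.

\subsection{Nearly overconvergent forms}
Over $X_1(M)$, consider the bundle of symplectic bases of $H^1_{\rm dR}$ adapted to the Hodge filtration. Nearly overconvergent forms are the functions on strict neighbourhoods of the Igusa tower in this bundle. They form a ring with a $q$-expansion map and Hecke operators, and this ring contains the nearly holomorphic forms of every level $\Gamma_1(Mp^n)$. For an affinoid algebra $A$ and a character $\kappa:\Zp^\times\to A^\times$, let $\cN_\kappa(A)$ be the module of such forms of weight $\kappa$ over $A$. We use the following results of \cite{GPRJ}.

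\begin{theorem}[Graham--Pilloni--Rodrigues Jacinto]\label{thm:GPRJ}
\leavevmode
\begin{enumerate}
\item[(a)] There are continuous derivations $\nabla$ and $\partial$ which shift the weight by $2$ and $-2$ respectively. They satisfy $[\partial,\nabla]=\dd\kappa$ on $\cN_\kappa(A)$, $U_p\nabla=p\nabla U_p$ and $\partial U_p=pU_p\partial$. The operator $\nabla$ extends the Maass--Shimura operator and acts on $q$-expansions by $q\,d/dq$. The kernel of $\partial$ consists of the overconvergent forms.
\item[(b)] The algebra of $A$-valued locally analytic functions $\phi$ on $\Zp$ acts continuously by operators $\phi(\nabla)$, extending the action of polynomials in $\nabla$. The operator $\phi(\nabla)$ multiplies the coefficient of $q^n$ by $\phi(n)$.
\item[(c)] Locally on weight space, $\cN_\kappa$ has a slope $\le h$ decomposition for $U_p$. The slope $\leq h$ part is finite projective and is killed by a power of $\partial$.
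\end{enumerate}
\end{theorem}

For a character $\sigma$ of $\Zp^\times$, extended by zero, we write $\nabla^\sigma=\sigma(\nabla)$. This operator adds $2\sigma$ to the weight. If $H$ is overconvergent of weight $\kappa$, then
\begin{equation}\label{eq:bol}
\partial\,\phi(\nabla)H=\bigl(\nabla\phi''(\nabla)+\dd\kappa\,\phi'(\nabla)\bigr)H.
\end{equation}
This follows from (a) for polynomials, and by continuity in general. Hence $\nabla^\sigma H$ is overconvergent when $\dd\sigma\in\{0,1-\dd\kappa\}$. Recall that an overconvergent form is determined by its $q$-expansion.

\subsection{The complex functional equation}
We normalize Petersson products so that every modular curve has volume $\pi/3$.

\begin{defn}
For a critical pair $(y,x)$, set
\begin{align*}
\Lambda(y,x)&=(2\pi)^{2j+l+1-2k}\,(k-2-j)!\,(k-l-1-j)!\,L(s,\Pi),\\
\cE(y,x)&=\frac{\gamma(1-s,\widetilde\pi_{g,p}\otimes\mu_\beta)}{L(s,\Pi_p)},\qquad
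\Omega(y)=\frac{p+1}{p-1}\cdot\frac{\gamma(0,\mu_\beta/\mu_\alpha)}{\sum_{r\ge0}|a_{p^r}(f)|^2p^{-rk}}\,\langle f,f\rangle,\\
\cL(y,x)&=i^{k-l-2j}\,2^{1-k}\,\cE(y,x)\,\frac{\Lambda(y,x)}{\Omega(y)},\qquad
\mathscr{W}(y,x)=-\prod_{\ell\in S}\omega_{g,\ell}(-1)\,\varepsilon(s,\Pi_\ell).
\end{align*}
\end{defn}

Here $L(s,\Pi)$ has all of its finite Euler factors, and it is entire because $k\neq l$. The quotient defining $\cE$ is an entire function of $s$, by \eqref{eq:Zp} below. The period $\Omega(y)$ is finite and non-zero, since $\mu_\beta/\mu_\alpha$ is neither $1$ nor $|\cdot|$. When $f$ and $g$ have levels prime to $p$, with Hecke roots $\alpha,\beta$ and $\alpha_g,\beta_g$, we recover the familiar expressions
\[
\cE(y,x)=\prod_{\lambda=\alpha_g,\beta_g}\Bigl(1-\frac{p^j\lambda}{\alpha}\Bigr)\Bigl(1-\frac{\beta}{p^{j+1}\lambda}\Bigr),\qquad
\Omega(y)=\Bigl(1-\frac\beta\alpha\Bigr)\Bigl(1-\frac{\beta}{p\alpha}\Bigr)\langle f,f\rangle .
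\]

\begin{lemma}\label{lem:complexFE}
At every critical pair, $\cL=\mathscr{W}\cdot(\cL\circ\iota)$ and $\mathscr{W}\cdot(\mathscr{W}\circ\iota)=1$.
\end{lemma}
\begin{proof}
The archimedean root number of $\Pi$ is $i^{k+l-1}i^{k-l+1}=(-1)^k$. So Jacquet's functional equation \cite{Jac} reads
\[
\Lambda=(-1)^k\,\varepsilon(s,\Pi_p)\prod_{\ell\in S}\varepsilon(s,\Pi_\ell)\cdot(\Lambda\circ\iota).
\]
We have $\cE\circ\iota=\gamma(s,\pi_{g,p}\otimes\mu_\alpha^{-1})/L(1-s,\widetilde\Pi_p)$. The identities
\[
\gamma(s,\Pi_p)=\gamma(s,\pi_{g,p}\otimes\mu_\alpha^{-1})\gamma(s,\pi_{g,p}\otimes\mu_\beta^{-1}),\qquad
\gamma(s,\pi_{g,p}\otimes\mu_\beta^{-1})\gamma(1-s,\widetilde\pi_{g,p}\otimes\mu_\beta)=\omega_{g,p}(-1)
\]
then give $\cE\circ\iota=\omega_{g,p}(-1)\varepsilon(s,\Pi_p)\,\cE$. The power of $i$ changes under $\iota$ by $(-1)^{k-l-1}$. The first assertion follows, since $(-1)^l\omega_{g,p}(-1)=\prod_{\ell\in S}\omega_{g,\ell}(-1)$. For the second, $\iota$ does not change $\omega_{g,\ell}(-1)$, and $\varepsilon(s,\Pi_\ell)\varepsilon(1-s,\widetilde\Pi_\ell)=1$ because the determinant of the parameter of $\Pi_\ell$ is a square.
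\end{proof}

\section{The universal eigenform}

Let $\bG=\sum_{(n,Np)=1}T_nq^n\in\TT[[q]]$. For a newform $g$, write $g^{[Np]}$ for its depletion at the primes dividing $Np$. If $(g,j)$ is classical, then $g^{[Np]}$ has tame level dividing $M$. The aim of this section is the following result.

\begin{theorem}\label{thm:universal}
There is a nearly overconvergent form $\widetilde{\bG}$ over each affinoid of $\sY$, compatible with restriction, which has the universal weight and has $q$-expansion $\bG$. Its specialization at a classical point $(g,j)$ with $j\ge0$ is $\nabla^jg^{[Np]}$.
\end{theorem}

\subsection{Approximation in completed cohomology}
Let $G=\GL_2(\Zp)$. For a $G$-module $\mathcal{F}$, let $H^1(\mathcal{F})$ be the cohomology of the open modular curve of full level $N$ with coefficients in $\mathcal{F}$. The fundamental groups are free, so $H^1(\mathcal{F})$ is the cokernel of a functorial map $\delta$ between finite direct sums of copies of $\mathcal{F}$. We write $[u]$ for the class of a cochain $u$.

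Our coefficients will be spaces of functions on $G$ under left translation. Thus $T_\ell$ acts through substitutions by integral matrices of determinant $\ell$. The continuous functions give the completed cohomology $\widetilde H^1$ of \cite{Eme06}. It is an admissible Banach representation of $G$ under right translation, and $\TT$ acts on it by operators of norm at most one. We use two theorems.
\begin{itemize}
\item If $x\in\fX$ and $\rho_x$ is absolutely irreducible, then the $x$-eigenspace of $\widetilde H^1$ is non-zero (Pan \cite[\S6.3, Corollary~6.3.6]{Pan22}, extending work of Emerton).
\item Locally analytic vectors are dense in any admissible Banach representation, and passing to them is an exact functor (Schneider--Teitelbaum \cite[Theorem~7.1]{ST}).
\end{itemize}
In particular, the space of locally analytic vectors of $\widetilde H^1$ is $H^1(C^{\rm la})$, where $C^{\rm la}$ denotes the locally analytic functions on $G$. Every $x\in\sY\setminus Z$ has a non-zero eigenvector in it.

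Let $\Sigma(k,m)\subset\fX$ be the finite set of points attached to holomorphic eigenforms, cuspidal or not, of level $\Gamma_1(N^2p^m)$ and weight between $2$ and $k$.

\begin{proposition}\label{prop:approx}
\leavevmode
\begin{enumerate}
\item[(i)] A function in $\cO(\sY)$ which vanishes at all classical points $(g,j)$ with $j\ge0$ is zero.
\item[(ii)] Suppose that $x\in\sY\setminus Z$ and $\mathfrak{s}(x)=0$. There are $m$ and $C$ such that $|t(x)|\le Cp^{-k}$ whenever $k\geq2$ and $t\in\TT$ vanishes on $\Sigma(k,m)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $x\notin Z$. Choose $c\in\mathfrak{c}$ with $c(x)\ne0$, and a non-zero eigenvector $v=[u]\in H^1(C^{\rm la})$ for $x$. For some $n\geq1$, the entries of $u$ lie in the Banach space $C_n$ of functions that are analytic on each coset of $p^nM_2(\Zp)$ in $G$.

We first let $\cO(\fX)$ act, following \cite[\S6]{Pan20}. Let $C_n^\circ$ be the unit ball of $C_n$, and let $V$ be the closure of the image of $H^1(C_n^\circ)$ in $\widetilde H^1$. The congruence subgroup of level $p^{n+1}$ acts trivially on $C_n^\circ/p$. By right exactness, $H^1(C_n^\circ)/p$ is a quotient of a sum of copies of the mod $p$ cohomology of level $Np^{n+1}$, which is finite. Hence $\mathfrak{m}^eV\subset pV$ for some $e$, where $\mathfrak{m}$ is the Jacobson radical of $\TT$. The $p$-adic completion of $\TT[\mathfrak{m}^e/p]$ therefore acts on $V$, and $\cO(\fX)$ acts on the Banach space $V[1/p]$ by bounded operators. On an eigenvector it acts by evaluation at the corresponding point.

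Polynomials in the matrix entries $z_{11},z_{12},z_{21},z_{22}$ are dense in $C_n$, by Amice's theorem. As a $G$-module, they form a sum of copies of $\mathrm{Sym}^{l-2}\otimes\det^j$ with $l\ge2$ and $j\ge0$. By the Eichler--Shimura isomorphism, the cohomology of such a summand is spanned by eigenvectors for points $(g,j)$ with $g$ of weight $l$, and for reducible points. So if $\varphi$ is as in (i), then $c\varphi\in\cO(\fX)$ kills the class of every polynomial cochain. By continuity it kills $v$. Thus $\varphi$ vanishes outside $Z$, which proves (i).

For (ii), consider Cayley's operator
\[
\cD=\det(z)\,\Box,\qquad \Box=\partial_{11}\partial_{22}-\partial_{12}\partial_{21}.
\]
It commutes with left and right translations. By Capelli's identity it acts on $\mathrm{Sym}^{l-2}\otimes\det^j$ by $j(j+l-1)$, which is the value of $\mathfrak{s}$ at $(g,j)$. Hence $(c\mathfrak{s})[u']=c[\cD u']$ for polynomial cochains $u'$, and so for all cochains with entries in $C_n$. (This is the continuation argument of \cite{DPS}.) Since $[\cD u]$ lies in the $x$-eigenspace and $\mathfrak{s}(x)=0$, we get $[\cD u]=0$. That is, $\cD u=\delta u_0$ with $u_0$ locally analytic.

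The operator $\cD$ is surjective on $C^{\rm la}$. To see this, expand around a point, and let $I$ be termwise integration in the variables $z_{11}$ and $z_{22}$. Then $\sum_{r\ge0}I^{r+1}(\partial_{12}\partial_{21})^r$ is a right inverse of $\Box$. On homogeneous polynomials of degree $d$ it has norm at most $|(d+2)!|^{-1}\le p^{d+2}$, so it preserves convergent germs. Changing $u$ by a coboundary and increasing $n$, we may therefore assume that $\Box u=0$.

On each coset of $p^{n+1}M_2(\Zp)$, replace $u$ by its Taylor polynomial of degree $k-2$ at a chosen point. Call the result $u_k$. Then $u-u_k=O(p^{-k})$ in the supremum norm. Also $\Box u_k=0$, since $\Box$ is homogeneous with constant coefficients. So $u_k$ involves only summands with $j=0$ and $l\le k$, multiplied by functions on $\GL_2(\ZZ/p^{n+1})$. It follows that $[u_k]$ is a sum of eigenvectors for points of $\Sigma(k,2n+2)$. If $t$ vanishes at these points, then $t(x)v=t[u-u_k]$ has norm $O(p^{-k})$, uniformly in $t$.
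\end{proof}

\begin{corollary}\label{cor:density}
Let $D$ be an effective divisor on $\sC$ containing no noble point. A section of $\cO(D\times\sY)$ over $\sC\times\sY$ which vanishes at all critical pairs is zero.
\end{corollary}
\begin{proof}
Fix $x=(g,j)$ with $j\ge0$. The pair $(y,x)$ is critical for all noble $y$ of large weight, so the section vanishes on $\sC\times\{x\}$. Now apply Proposition~\ref{prop:approx}(i) on $\{y\}\times\sY$ for each $y\notin D$.
\end{proof}

\subsection{Katz expansions}
For the rest of this section, replace $\TT$ by one of its local factors. Choose an integer $k_0\geq2$ such that the universal weight $\kappa$ agrees with $k_0$ on $\mu_{p-1}$. Let $\mathscr{E}\in1+q\,\mathfrak{m}[[q]]$ be Coleman's Eisenstein family \cite{Col97b} in weight $\kappa-k_0$. Over any affinoid of weight space, the Eisenstein family is an invertible function on a quasi-compact strict neighbourhood of the Igusa tower; see \cite{Pil}.

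By \cite[\S2.6]{Kat}, the $p$-adic modular forms of weight $k_0$ and level $\Gamma_1(M)$ have a basis $e_1,e_2,\dots$ with two properties. It is orthonormal for the $q$-expansion norm. For small rational $r>0$, the norms $\|\sum c_ie_i\|_r=\sup_i|c_i|p^{ri}$ are equivalent to the supremum norms on a cofinal system of strict neighbourhoods of the ordinary locus.

There are elements $b_i\in\TT$ such that
\[
\mu(\bG/\mathscr{E})=\sum_i\mu(b_i)\,e_i
\]
for every continuous linear functional $\mu$ on $\TT$. Indeed, a functional on $\TT_n$ is a linear combination of points given by weight two forms. For such $\mu$, the left side is an overconvergent form of weight $k_0$, of $q$-expansion norm at most $\|\mu\|$. This defines the image of $b_i$ in each $\TT_n$. These functionals are dense, so the formula holds in general.

\begin{lemma}\label{lem:crude}
For each $m$ there are $C,r>0$ with the following property. If $\mu$ is a linear combination of points of $\Sigma(k,m)$ which maps $\TT$ into $\cO_F$, then $|\mu(b_i)|\le p^{Ck-ri}$ for all $i$.
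\end{lemma}
\begin{proof}
Implied constants may depend on $m$, but not on $k$ or $\mu$. Decompose $\mu=\sum\mu_\tau$ according to the weights $\tau$ of the points. These weights are distinguished by the values $\zeta(1+p)^l$ of $\kappa(1+p)\in\TT$, where $\zeta\in\mu_{p^m}$ and $2\le l\le k$. The difference of two such values has valuation less than $1$ if the roots of unity differ, and valuation $1+v_p(l-l')$ otherwise. So the denominators in Lagrange interpolation have valuation $O(k)$, and $\|\mu_\tau\|\le p^{O(k)}$. Thus $h=\mu_\tau(\bG)$ is a classical form of weight $l\le k$ on the fixed curve $X_1(Mp^{m+2})$, and its $q$-expansion is bounded by $p^{O(k)}$.

Fix a regular model of this curve to which the Hodge bundle $\underline\omega$ extends. Let $C_a$ be the components of the special fibre and $m_a$ their multiplicities. If $h\neq0$, write $m_an_a$ for its order along $C_a$. Intersecting the divisor of $h$ with $m_aC_a$ gives
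\[
\sum_{b\ne a}m_am_b\,(C_a\cdot C_b)(n_b-n_a)\le l\,m_a\deg(\underline\omega|_{C_a}).
\]
The left sides have sum zero, so each is $O(l)$. The special fibre is connected, so $n_a-n_b=O(l)$ for all $a,b$. The $q$-expansion controls $n_a$ for the component through $\infty$. Hence $h$ is bounded by $p^{O(k)}$ on the whole curve.

The weights $\tau$ lie in a fixed affinoid. So $h/\mathscr{E}_\tau$ is bounded by $p^{O(k)}$ on a strict neighbourhood that does not depend on $k$, where $\mathscr{E}_\tau$ is the specialization at $\kappa=\tau$. Summing over $\tau$ gives $\|\mu(\bG/\mathscr{E})\|_r\le p^{Ck}$.
\end{proof}

\begin{corollary}\label{cor:pointwise}
If $x\notin Z$ and $\mathfrak{s}(x)=0$, then $\limsup_i|b_i(x)|^{1/i}<1$.
\end{corollary}
\begin{proof}
We may assume that $x$ is defined over $F$. Take $m$ as in Proposition~\ref{prop:approx}(ii), and let $I_k\subset\TT$ be the ideal of $\Sigma(k,m)$. The module $\TT/I_k$ is finite free, so $I_k$ has an $\cO_F$-linear complement. Let $\mu$ be zero on $I_k$ and agree with $x$ on the complement. Then $\|x-\mu\|=O(p^{-k})$, and Lemma~\ref{lem:crude} gives $|b_i(x)|\le\max\bigl(O(p^{-k}),p^{Ck-ri}\bigr)$. Take $k=\lfloor ri/(C+1)\rfloor$.
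\end{proof}

\subsection{From points to families}
The following is a $p$-adic version of Hartogs' lemma. Here $\|\cdot\|_{(\varrho)}$ is the Gauss norm of radius $\varrho$.

\begin{lemma}\label{lem:hartogs}
Let $0<\varrho<\varrho'$, and let $\varphi_i$ be analytic functions on the closed $d$-dimensional polydisc of radius $\varrho'$, bounded by $1$. Suppose that $\limsup|\varphi_i(z)|^{1/i}<1$ for all $\Qp$-points $z$ outside a hypersurface. Then $\limsup\|\varphi_i\|_{(\varrho)}^{1/i}<1$.
\end{lemma}
\begin{proof}
The $\Qp$-points of the polydisc of radius $\varrho$ are covered by the hypersurface, which is nowhere dense, and by the closed sets $\{z:|\varphi_i(z)|\le p^{-i/n}\text{ for all }i\ge n\}$. By Baire's theorem, one of the latter contains a ball. After a translation we may take this ball to be $p^m\Zp^d$, with $p^{-m}\le\varrho/p$.

For $i\geq n$, put $e=\lfloor i/n\rfloor$, and let $P$ be the part of $\varphi_i$ of degree at most $e$. Then $\|\varphi_i-P\|_{(p^{-m})}\le p^{-e}$, so $|P|\le p^{-e}$ on $p^m\Zp^d$. Mahler's expansion gives $\|P\|_{(p^{-m})}\le p^{-e}|e!|^{-1}\le p^{-e/2}$. Hence $\|\varphi_i\|_{(p^{-m})}\le p^{-e/2}$. The lemma follows because the logarithm of the Gauss norm is convex in the logarithm of the radius, and $\|\varphi_i\|_{(\varrho')}\le1$.
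\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Let $X$ be a component of $\sY$, with a finite map onto an open polydisc. Let $X_\varrho$ be the preimage of the closed polydisc of radius $\varrho\in p^\QQ$, and fix $\varrho<\varrho'<1$. Adjoin to $\cO(X_{\varrho'})$ a root $a$ of $\mathfrak{S}$, and then a $p^n$-th root of $\exp(p^na\log(1+p))$ for a large $n$. This gives a finite free cover $U'\to X_{\varrho'}$. It is reduced, since the discriminant of $\mathfrak{S}$ is not zero on $X$. Over $U'$ there is a character $\sigma$, trivial on $\mu_{p-1}$, which sends $1+p$ to the chosen root. It satisfies $\dd\sigma=a$.

Twisting by $-\sigma$ gives a map $\theta:U'\to X$ with $\theta^*\mathfrak{s}=0$. The functions $\theta^*b_i$ are bounded by $1$. By Corollary~\ref{cor:pointwise}, they decay exponentially at every point not lying over $Z$. The image of $Z$ in the polydisc of radius $\varrho'$ lies in a hypersurface. So Lemma~\ref{lem:hartogs} applies to each non-leading coefficient of the characteristic polynomials of the $\theta^*b_i$ over that polydisc. It follows that the $\theta^*b_i$ decay exponentially in the supremum norm on the preimage $U$ of $X_\varrho$. Since $U$ is reduced,
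\[
\theta^*\bG=\theta^*\mathscr{E}\cdot\sum_i\theta^*(b_i)\,e_i
\]
is an overconvergent form over $U$. Then $\nabla^\sigma\theta^*\bG$ is nearly overconvergent of weight $\kappa$, with $q$-expansion $\bG$.

We claim that its specialization at a point of $U$ depends only on the image $x\in X$. Let $\sigma_1$ be the character at the given point. Let $\sigma_2$ be any character of $\Zp^\times$ such that $\dd\sigma_2$ is a Sen weight of $x$. The form $H=\bG_{x\otimes(-\sigma_1)}$ is overconvergent, say of weight $\tau$, and its Sen weights are $0$ and $\dd\tau-1$. Thus $\dd(\sigma_1-\sigma_2)\in\{0,1-\dd\tau\}$. By \eqref{eq:bol}, $\nabla^{\sigma_1-\sigma_2}H$ is overconvergent, with $q$-expansion $\bG_{x\otimes(-\sigma_2)}$. Therefore
\[
\nabla^{\sigma_1}\bG_{x\otimes(-\sigma_1)}=\nabla^{\sigma_2}\bG_{x\otimes(-\sigma_2)},
\]
which proves the claim.

Define $\widetilde\bG$ over $X_\varrho$ as the trace of $\nabla^\sigma\theta^*\bG$ divided by the degree of the cover. Its specialization at $x$ is the form just displayed. So the construction is compatible with increasing $\varrho$. For $x=(g,j)$ with $j\geq0$, the choice $\sigma_2=j$ shows that the specialization is $\nabla^jg^{[Np]}$.
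\end{proof}

\section{Rankin--Selberg integrals in families}

Write $a(t)=\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)$, $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $\bar n(b)=\left(\begin{smallmatrix}1&0\\b&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The groups $\ZZ_\ell$, $\ZZ_\ell^\times$ and $\GL_2(\ZZ_\ell)$ have volume one. We write $\phi_H$ for the unitary adelic lift of a classical form $H$. Global integrals are taken over $\mathbb{R}_{>0}\GL_2(\QQ)\backslash\GL_2(\mathbb{A})$, with total volume $\pi/3$. For $W$ in the $\psi_p$-Whittaker model of a representation $\pi$ of $\GL_2(\Qp)$, we have the local functional equation \cite[Theorem~2.18]{JL}
\begin{equation}\label{eq:JL}
\int W(a(t)w)\,(\chi\omega_\pi)^{-1}(t)|t|^{1/2-s'}d^\times t=\gamma(s',\pi\otimes\chi)\int W(a(t))\,\chi(t)|t|^{s'-1/2}d^\times t .
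\end{equation}

\subsection{The functional attached to $\sC$}
Let $\operatorname{Sp}A$ be a small connected affinoid of $\sC$ on which the slope is at most $h$. Let $\kappa$ be its weight, and put $r=\lfloor h\rfloor$. Overconvergent forms have non-negative slopes, and $\partial$ lowers slopes by one. So $\partial^{r+1}$ kills $\cN_\kappa(A)^{\le h}$, by Theorem~\ref{thm:GPRJ}(c). If $H'$ has weight $\kappa-2$ and $\partial^iH'=0$, then
\begin{equation}\label{eq:depth}
\partial^i\nabla H'=i(\dd\kappa-i-1)\,\partial^{i-1}H'.
\end{equation}
Hence, over the fraction field of $A$, the operator
\[
e_{\rm oc}=\prod_{i=1}^r\Bigl(1-\frac{\nabla\partial}{i(\dd\kappa-i-1)}\Bigr)
\]
projects $\cN_\kappa^{\le h}$ onto its overconvergent part, along the image of $\nabla$. This is Urban's projector \cite{Urb}.

Let $\mathrm{Tr}$ be the averaging operator from tame level $\Gamma_1(M)$ to $\Gamma_1(N_f)$. At a noble point, the generalized Hecke eigenspace among overconvergent forms of tame level $N_f$ is the line spanned by $f^\alpha$. This follows from Coleman's classicality theorem \cite{Col97a} and the theory of newforms. The generalized eigenspace at the generic point of $\sC$ is therefore also a line. Let $e_\sC$ be the Hecke-equivariant projector onto it, and put
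\[
\lambda=a_1\circ e_\sC\circ e_{\rm oc}\circ e^{\le h}\circ\mathrm{Tr}.
\]
Here $a_1$ is the coefficient of $q$. A non-zero multiple of $\lambda$ is a continuous $A$-linear map $\cN_\kappa(A)\to A$.

These functionals do not depend on $h$, so they glue over $\sC$, with poles bounded by a locally finite effective divisor $D$. Near a noble point we may take $h<k-1$. Then $r\le k-2$, so both $e_{\rm oc}$ and $e_\sC$ are regular at that point. We may and do choose $D$ to contain no noble point. For noble $y$, the constants in \eqref{eq:depth} with $1\leq i\leq r$ remain non-zero, and so the specialization $\lambda_y$ satisfies $\lambda_y\circ\nabla=0$.

For $y=f^\alpha$ noble, let $W_n'$ be the vector in the $\psi_p^{-1}$-Whittaker model of $\widetilde\pi_{f,p}$ with
\[
W'_n(a(t))=\mu_\beta^{-1}(t)|t|^{1/2}\,\one_{p^{-n}\Zp}(t).
\]
Let $\xi_n$ be the form obtained from $\overline{\phi_f}$ by replacing its Whittaker function at $p$ with $w^{-1}W_n'$.

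\begin{lemma}\label{lem:petersson}
If $H$ is nearly holomorphic of weight $\kappa_y$ and tame level $\Gamma_1(M)$, then for large $n$
\[
\lambda_y(H)=\frac{p+1}{p\,\Omega(y)}\int\phi_H\,\xi_n .
\]
\end{lemma}
\begin{proof}
Both sides factor through $\mathrm{Tr}$ and through orthogonal projection to the holomorphic vectors of $\pi_f$. So we may assume that $\phi_H$ differs from $\phi_f$ only in its Whittaker function $W$ at $p$. Then $\lambda_y(H)$ is the coefficient of $\mu_\alpha(t)|t|^{1/2}$ in the germ of $W(a(t))$ at $t=0$.

The invariant pairing of the two Whittaker models is given by integration over the elements $a(t)$. On the new vectors it takes the value $c_f=\sum_r|a_{p^r}(f)|^2p^{-rk}$. Thus for large $n$
\[
\int\phi_H\,\xi_n=\frac{\langle f,f\rangle}{c_f}\int W(a(t)w)\,\mu_\beta^{-1}(t)|t|^{1/2}d^\times t .
\]
Apply \eqref{eq:JL} with $\chi=\mu_\alpha^{-1}$, for which the $\gamma$-factor is $\frac{1-p^{-s'}}{1-p^{s'-1}}\gamma(s',\mu_\beta/\mu_\alpha)$. Letting $s'\to0$ shows that the last integral equals $\frac{p}{p-1}\gamma(0,\mu_\beta/\mu_\alpha)\lambda_y(H)$.
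\end{proof}

\subsection{The imprimitive $p$-adic $L$-functions}
Fix a component $X$ of $\sY$ and a subset $J\subset S$. For a classical pair in $\sC\times X$, put $\omega=\omega_g/\omega_f$. For $\ell\in S$, the restriction of $\omega_\ell$ to $\ZZ_\ell^\times$ does not depend on the pair. For a Schwartz function $\Phi$ on $\QQ_\ell^2$, let $\widehat\Phi$ be its symplectic Fourier transform, and put $\Phi'(u,v)=\int\Phi(u,b)\psi_\ell(-bv)\,db$. For a character $\eta$ of $\ZZ_\ell^\times$, set
\[
\Phi_\eta(u,v)=\mathrm{vol}(K_0(M)_\ell)^{-1}\,\one_{M\ZZ_\ell}(u)\,\eta^{-1}(v)\one_{\ZZ_\ell^\times}(v).
\]
Define $\Phi_J=\bigotimes_{\ell\ne p}\Phi_\ell$ by
\[
\Phi_\ell=\Phi_{\omega_\ell}\quad(\ell\in S\setminus J),\qquad
\widehat\Phi_\ell=\Phi_{\omega_\ell^{-1}}\quad(\ell\in J),\qquad
\Phi_\ell=\one_{\ZZ_\ell^2}\quad(\ell\nmid Np).
\]
Let $\eta_J$ be the character $n\mapsto\prod_{\ell\in J}\omega_\ell(n)$ of $(\ZZ/N)^\times$. Finally, put
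\[
\bE_J=\sum_{u,v}\Phi_J'(u,v)\,v^{\kappa_y-\kappa_x-1}q^{uv},
\]
where $u,v$ run over the positive rationals that are $p$-adic units. This is the $p$-depletion of an ordinary $\Lambda$-adic Eisenstein series. It is therefore an overconvergent family of weight $\kappa_y-\kappa_x$ over every affinoid; compare \cite[\S3]{Loe18}.

\begin{defn}
Let $L_J$ be the section of $\cO(D\times X)$ over $\sC\times X$ given by
\[
L_J(y,x)=\lambda_y\bigl(\widetilde\bG_{x\otimes\eta_J}\cdot\bE_J\bigr).
\]
\end{defn}

This makes sense by Theorem~\ref{thm:universal}. Over a product of affinoids $\operatorname{Sp}A\times\operatorname{Sp}B$, the form in brackets lies in $\cN_{\kappa}(A)\widehat\otimes B$, and we apply $\lambda\otimes1$.

\begin{proposition}\label{prop:interpolation}
There is a sign $\epsilon_J$, depending only on $X$ and $J$, such that at every critical pair in $\sC\times X$
\[
L_J(y,x)=\epsilon_J\,\cL(y,x)\prod_{\ell\in S\setminus J}\frac1{L(s,\Pi_\ell)}\prod_{\ell\in J}\frac{1}{\varepsilon(s,\Pi_\ell)L(1-s,\widetilde\Pi_\ell)} .
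\]
\end{proposition}
\begin{proof}
Let $g_J=\sum_{(n,Np)=1}\eta_J(n)a_n(g)q^n$, and let $E$ be the specialization of $\bE_J$. Since $\lambda_y\circ\nabla=0$, we have
\begin{equation}\label{eq:parts}
L_J(y,x)=\lambda_y(\nabla^jg_J\cdot E)=(-1)^j\lambda_y(g_J\cdot\nabla^jE).
\end{equation}

\emph{The Eisenstein series.} Define $\Phi_p$ by $\Phi_p'(u,v)=\one_{\Zp^\times}(u)\,\omega_p(v)\one_{\Zp^\times}(v)$. At each finite prime take the section
\[
h\longmapsto|\det h|^s\int\Phi_\ell((0,z)h)\,\omega_\ell(z)|z|^{2s}d^\times z .
\]
At infinity take the section of weight $k-l$ whose value at $1$ is $(-2i)^{l-k}\pi^{j+l-k}\Gamma(k-l-j)$. Let $\mathrm{Eis}$ be the resulting Eisenstein series.

With Whittaker integrals taken along $w^{-1}n(b)$, the local Whittaker function at a finite prime has value
\[
|t|^s\int\Phi_\ell'(zt,z^{-1})\,\omega_\ell(z)|z|^{2s-1}d^\times z
\]
at $a(t)$. The archimedean Whittaker function vanishes for $t<0$. For $t>0$ it is $t^{(k-l)/2}e^{-2\pi t}$ times a polynomial in $1/t$ with constant term $1$ and degree $\min(j,k-l-1-j)$; see \cite{Shi}. The constant term of $\mathrm{Eis}$ at the cusp $\infty$ vanishes, because $\Phi_p(0,v)=\Phi'_p(u,0)=0$. Multiplying the local factors, we find that $\mathrm{Eis}$ gives a nearly holomorphic form on the upper half-plane with the $q$-expansion of $\nabla^jE$.

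It is in fact equal to $\nabla^jE$. To see this, put $j_0=\max(0,1-2s)\le j$. The same finite data in weight $2s+j_0$ give a holomorphic form with the $q$-expansion of $\nabla^{j_0}E$. The latter is overconvergent by \eqref{eq:bol}, so the two agree. Hence $\nabla^jE$ is nearly holomorphic, and such forms are determined by their $q$-expansions.

\emph{Unfolding.} The form $g_J$ is the restriction to the upper half-plane of a vector $\phi\in\pi_g$. Its Kirillov function is $\omega_\ell\one_{\ZZ_\ell^\times}$ at $\ell\in J$, and $\one_{\ZZ_\ell^\times}$ at the other primes dividing $Np$. For $\ell\in J$, the group $a(\ZZ_\ell^\times)$ acts on $\phi$ by $\omega_\ell$ and on $\mathrm{Eis}$ by $\omega_\ell^{-1}$. So $\phi\cdot\mathrm{Eis}$ is the adelic lift of $g_J\nabla^jE$. Unfolding \cite[\S19]{Jac} gives $\int\xi_n\,\phi\,\mathrm{Eis}=Z_\infty\prod_\ell Z_\ell$, in the sense of meromorphic continuation in $s$. Here
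\[
Z_\ell=\int_{n(\QQ_\ell)\backslash\GL_2(\QQ_\ell)}W_1(h)W_2(h)\,\Phi_\ell((0,1)h)\,|\det h|^s\,dh,
\]
where $W_1$ and $W_2$ are the local Whittaker functions of $\xi_n$ and $\phi$, and
\[
Z_\infty=\frac{\Gamma(k-l-j)}{(-2i)^{k-l}\pi^{k-l-j}}\cdot\frac{\Gamma(k-1-j)}{(4\pi)^{k-1-j}}.
\]
Note that $Z_\infty L(s,\Pi)=i^{k-l}2^{1-k}\Lambda(y,x)$.

\emph{The primes away from $p$.} If $\ell\nmid Np$, then $Z_\ell=L(s,\Pi_\ell)$. If $\ell\in S\setminus J$, the integrand is supported on $n(\QQ_\ell)K_0(M)_\ell$ and is constant there, and $Z_\ell=1$. If $\ell\in J$, we use the local functional equation \cite[\S14]{Jac}. It identifies $\pm\gamma(s,\Pi_\ell)Z_\ell$ with the integral at $1-s$ formed from $W_1$, $W_2\cdot(\omega_\ell^{-1}\circ\det)$ and $\widehat\Phi_\ell$. That integral is $1$, by the previous computation. So $Z_\ell=\pm\gamma(s,\Pi_\ell)^{-1}$. The sign is the value at $-1$ of a central character, and is constant on $\sC\times X$.

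\emph{The prime $p$.} The calculation is a variant of those in \cite{CH}. Replace $h$ by $hw$, and write $h=z\,a(t)\bar n(b)$, so that $dh=\frac{p}{p+1}|t|^{-1}d^\times z\,d^\times t\,db$. Since $\bar n(b)w=w\,n(-b)$, we get
\[
Z_p=\frac p{p+1}\iiint W_n'(a(t)\bar n(b))\,W_2(a(t)w\,n(-b))\,\Phi_p(-z,zb)\,\omega_p(z)|z|^{2s}|t|^{s-1}d^\times z\,d^\times t\,db.
\]
On the support of the integrand, $z$ is a unit, and $b$ and $t$ are bounded independently of $n$. The vector $W_n'$ is a multiple of $a(p^n)W_0'$. For large $n$ it is therefore fixed by these $\bar n(b)$, and the first factor becomes $\mu_\beta^{-1}(t)|t|^{1/2}$. Put
\[
W^*=\iint\Phi_p(-z,zb)\,\omega_p(z)\,n(-b)W_2\;d^\times z\,db .
\]
Its Kirillov function is $\one_{\Zp^\times}(t)\int\Phi_p'(-z,t/z)\omega_p(z)\,d^\times z=\omega_p(t)\one_{\Zp^\times}(t)$. Apply \eqref{eq:JL} with $s'=1-s$ and $\chi=\mu_\beta/\omega_{g,p}$. As $\chi\omega_p=\mu_\alpha^{-1}$ is unramified, we obtain
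\begin{equation}\label{eq:Zp}
Z_p=\frac p{p+1}\int W^*(a(t)w)\,\mu_\beta^{-1}(t)|t|^{s-1/2}d^\times t=\frac p{p+1}\,\gamma(1-s,\widetilde\pi_{g,p}\otimes\mu_\beta).
\end{equation}
Each quotient $Z_\ell/L(s,\Pi_\ell)$ is entire in $s$, including for $\ell=p$. The proposition now follows from \eqref{eq:parts} and Lemma~\ref{lem:petersson}.
\end{proof}

\section{Functional equation for the primitive $p$-adic $L$-function}

We first interpolate the local factors. The argument extends the rigidity of automorphic types in Hida families, for which see \cite{FO}.

\begin{lemma}\label{lem:local}
Let $\ell\in S$. There are polynomials $P_\ell,P_\ell^*\in1+T\,\cO(\sC\times\sY)[T]$ and a function $\sG_\ell\in\cO(\sC\times\sY)$ of absolute value one such that, at every classical pair and for all $t\in\mathbb{C}$,
\[
P_\ell(\ell^{-t})=L(s+t,\Pi_\ell)^{-1},\qquad P_\ell^*(\ell^{-t})=L(1-s+t,\widetilde\Pi_\ell)^{-1},\qquad \sG_\ell=\varepsilon(s,\Pi_\ell).
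\]
\end{lemma}
\begin{proof}
Let $B$ be $\cO(\sC)$, or $\cO(X)$ for a component $X$ of $\sY$. It is a normal domain with a pseudo-character $\mathrm{tr}$. The classical points (for $\sC$, the noble points) are dense in it, and have bounded conductor at $\ell$. So only finitely many inertial types occur among them. Choose an open subgroup $I'$ of inertia, normal in the Weil group $W_\ell$, on which all these types are trivial.

By density, $\mathrm{tr}|_{W_\ell}$ factors through $W_\ell/I'$. It is therefore the trace of a representation $\mathsf{r}=\bigoplus\tau_i\otimes\mathrm{unr}(u_i)$, where the $\tau_i$ are irreducible with finite image and the $u_i$ are algebraic over $B$. Up to roots of unity the $u_i$ are Frobenius eigenvalues. So the $u_i^{\pm1}$ are integral over $B$ and take values of absolute value one. At each classical point, $\mathsf{r}$ specializes to the semisimplified Weil--Deligne representation.

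Next we show that the monodromy is constant on classical points. Local components of cusp forms are generic. Hence a classical point has non-zero monodromy exactly when $\mathsf{r}$ specializes to a representation of the form $\mu\oplus\mu|\cdot|$. If $\mathsf{r}$ itself has this form, we give it the non-zero monodromy operator. Otherwise the classical points with zero monodromy are dense. They satisfy $\mathrm{tr}(\gamma\gamma')=\mathrm{tr}(\gamma)$ for all $\gamma\in G_\QQ$ and $\gamma'\in I'$, so this identity holds in $B$. The Galois representation at any classical point is absolutely irreducible, so the identity forces $I'$ to act trivially on it. In this case we give $\mathsf{r}$ zero monodromy.

We now have Weil--Deligne representations $\mathsf{r}_\sC$ and $\mathsf{r}_X$ which specialize correctly at all classical points. The coefficients of the Euler polynomials of $\mathsf{r}_\sC^\vee\otimes\mathsf{r}_X$ and of its Tate dual are Laurent polynomials in the $u_i$. Its $\varepsilon$-factor is a monomial in the $u_i$ times a $p$-adic unit. By local-global compatibility, these functions take the stated values at every point lying over a classical pair. They therefore agree with their Galois conjugates on a dense set, and descend to $\sC\times X$.
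\end{proof}

\begin{lemma}\label{lem:coprime}
The common zero locus of $P_\ell(1)$ and $P_\ell^*(1)$ has codimension at least two, and contains no classical pair.
\end{lemma}
\begin{proof}
Let $R=\prod(1-aa^*)\in\cO(\sC\times\sY)$, where $a$ and $a^*$ run over the inverse roots of $P_\ell$ and $P^*_\ell$. It vanishes on the common zero locus. At a classical pair $\Pi_\ell$ is tempered, so every $aa^*$ has complex absolute value at most $\ell^{-1}$. Thus $R$ vanishes at no classical pair, and hence on no component.

Let $\sigma$ vary in the identity component of weight space. Twisting $x$ by $\sigma$ multiplies $a$ by $\sigma(\ell)$ and $a^*$ by $\sigma(\ell)^{-1}$, so it does not change $R$. Suppose that $P_\ell(1)$ and $P^*_\ell(1)$ both vanish on an irreducible divisor. This divisor is a component of the zero locus of $R$, so it is stable under the connected group of twists. At any of its points, $P_\ell(\sigma(\ell))=0$ for all $\sigma$. This is impossible, since $P_\ell$ has constant term $1$ and $\sigma(\ell)$ takes infinitely many values.
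\end{proof}

\begin{theorem}\label{thm:main}
There is an effective divisor $D$ on $\sC$, containing no noble point, for which the following hold.
\begin{enumerate}
\item[(i)] There is a unique section $L_p$ of $\cO(D\times\sY)$ over $\sC\times\sY$ such that, at every critical pair,
\[
L_p(y,x)=i^{k-l-2j}\,2^{1-k}\,\cE(y,x)\,\frac{\Lambda(y,x)}{\Omega(y)}.
\]
\item[(ii)] There is a unique $\sG\in\cO(\sC\times\sY)$ such that, at every critical pair,
\[
\sG(y,x)=-\prod_{\ell\mid N}\omega_{g,\ell}(-1)\,\varepsilon(s,\Pi_\ell).
\]
It has absolute value one everywhere, and $\sG\cdot(\sG\circ\iota)=1$.
\item[(iii)] We have the functional equation
\[
L_p=\sG\cdot(L_p\circ\iota).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Uniqueness follows from Corollary~\ref{cor:density}. Fix a component $X$ of $\sY$. For $J\subset S$, put
\[
Q_J=\epsilon_J\prod_{\ell\in S\setminus J}P_\ell(1)\prod_{\ell\in J}\sG_\ell^{-1}P^*_\ell(1)\in\cO(\sC\times X).
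\]
Proposition~\ref{prop:interpolation} says that $L_J=Q_J\,\cL$ at all critical pairs. By Corollary~\ref{cor:density}, $Q_{J'}L_J=Q_JL_{J'}$ for all $J$ and $J'$. The quotients $L_J/Q_J$ therefore glue to a section of $\cO(D\times X)$ on the open set where some $Q_J$ is non-zero.

We may choose independently for each $\ell$ whether it belongs to $J$. So the complement of this open set is the union of the loci $P_\ell(1)=P_\ell^*(1)=0$ for $\ell\in S$. By Lemma~\ref{lem:coprime}, it has codimension at least two. Since $\sC\times X$ is normal, the section extends across it. The complement contains no critical pair, so the extension takes the value $\cL$ at every critical pair. This proves (i).

The sign $\prod_{\ell\in S}\omega_{g,\ell}(-1)$ is constant on $X$. Let $\sG$ be minus this sign times $\prod_{\ell\in S}\sG_\ell$. The remaining identities in (ii) and (iii) hold at critical pairs by Lemma~\ref{lem:complexFE}. They hold everywhere by Corollary~\ref{cor:density}.
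\end{proof}

\begin{remark}
Using a functional equation to remove the poles of a primitive $p$-adic $L$-function is a known device; see for instance \cite{Das}. The global equation alone compares only $J=\emptyset$ with $J=S$. One would then have to exclude common components of $P_\ell(1)=0$ and $P^*_{\ell'}(1)=0$ for distinct primes $\ell$ and $\ell'$. The intermediate sets $J$ make this unnecessary.
\end{remark}

\section{The vanishing of anticyclotomic $p$-adic $L$-functions}\label{sec:CM}

Let $K$ be any imaginary quadratic field, and let $C$ be a multiple of $N_f$ prime to $p$. Let $\fZ$ be the character variety of the ray class group of $K$ modulo $Cp^\infty$. It is a finite union of two-dimensional open polydiscs. For $N$ sufficiently divisible, theta series define a map $\Theta:\fZ\to\fX$ with $\rho_{\Theta(\Psi)}=\mathrm{Ind}_K^\QQ\Psi$. We call $(y,\Psi)$ critical if $(y,\Theta(\Psi))$ is. Write $\Psi^c$ for the conjugate of $\Psi$ under $\mathrm{Gal}(K/\QQ)$. The involution
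\[
\iota_K(y,\Psi)=\bigl(y,\ (\Psi^c)^{-1}\cdot\det\rho_y(1)|_{G_K}\bigr)
\]
of $\sC\times\fZ$ is compatible with $\iota$.

\begin{theorem}\label{thm:CM}
There are a unique section $L_{p,K}$ of $\cO(D\times\fZ)$ and a unique unit $\sG_K$ on $\sC\times\fZ$ with values $\cL(y,\Theta(\Psi))$ and $\mathscr{W}(y,\Theta(\Psi))$ at all critical pairs. They satisfy
\[
L_{p,K}=\sG_K\cdot(L_{p,K}\circ\iota_K),\qquad\sG_K\cdot(\sG_K\circ\iota_K)=1.
\]
\end{theorem}
\begin{proof}
On each component of $\fZ$ the induced representation is generically irreducible. So $\Theta$ lifts to $\sY$ over a finite, normal, connected cover of that component. Pull back $L_p$ and $\sG$, take traces, and divide by the degree. The values of $L_p$ and $\sG$ at a critical pair depend only on its image in $\sC\times\fX$, so the resulting functions have the stated values. The characters $\Psi$ with $\Theta(\Psi)=(g,j)$ and $j\ge0$ are Zariski dense in $\fZ$. As in Corollary~\ref{cor:density}, critical pairs are therefore dense in $\sC\times\fZ$. This gives uniqueness, and the two identities follow from Lemma~\ref{lem:complexFE}.
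\end{proof}

\begin{remark}
In the setting of \cite{BL} the tame levels are coprime, so the primitive and imprimitive complex $L$-functions agree. At crystalline pairs, our interpolation formula then differs from that of \cite{LZ16,Loe18} only by the locally constant sign $(-1)^j$ and by the normalization of the Petersson norm. Thus, up to these factors and a change of coordinates, $L_{p,K}$ restricts to the three-variable function studied in \cite{BL}.
\end{remark}

\begin{corollary}
On each connected component of the fixed locus of $\iota_K$, the function $\sG_K$ is a constant sign. If this sign is $-1$, then $L_{p,K}$ vanishes on the component.

In particular, let $(f^\alpha,\Psi_0)$ be a critical pair fixed by $\iota_K$, where $f$ has level prime to $p$. If $L(s,\Pi)$ has root number $-1$, then $L_{p,K}(f^\alpha,\Psi_0\chi)=0$ for every character $\chi$ of the Galois group of the anticyclotomic $\Zp$-extension of $K$.
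\end{corollary}
\begin{proof}
On the fixed locus we have $\sG_K^2=1$ and $L_{p,K}=\sG_KL_{p,K}$, which gives the first assertion. At $(f^\alpha,\Psi_0)$ we have $s=1/2$, so $k-l$ is odd. The representations $\pi_{g,p}\otimes\mu_\alpha^{-1}$ and $\pi_{g,p}\otimes\mu_\beta^{-1}$ are dual to each other, so $\varepsilon(\frac12,\Pi_p)=\omega_{g,p}(-1)$. Hence
\[
\sG_K(f^\alpha,\Psi_0)=(-1)^k\,\varepsilon(\tfrac12,\Pi_p)\prod_{\ell\in S}\varepsilon(\tfrac12,\Pi_\ell),
\]
which is the root number. The pairs $(f^\alpha,\Psi_0\chi)$ form a connected subset of the fixed locus.
\end{proof}

\end{document}
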